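\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\cone}[1]{#1\mathfrak{C}}
\newcommand{\Part}[1][P]{\mathcal{#1}}
\newcommand{\Stab}[1]{\operatorname{Stab}_{V}(#1)}
\newcommand{\swap}[2]{(#1\;\;#2)}
\newcommand{\length}[1]{\lvert#1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introprop}{Proposition~\ref{prop:key}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qu}{Question}

\title{A short proof that simple type systems give\\
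maximal subgroups of Thompson's group~$V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that the stabilizer of a simple type
system is a maximal subgroup of Thompson's group~$V$.  This was shown by Belk,
Bleak, Quick and Skipper for finite systems and some infinite ones, and by Matui
in general.  Our proof covers the general case and uses no classification of
type systems.  It associates a type system to every subgroup of~$V$, and its
main step is an elementary lemma about coloured graphs.
\end{abstract}

\section*{Introduction}

This article concerns maximal subgroups of Thompson's group~$V$, the finitely
presented simple group of prefix substitutions of Cantor space (see~\cite{CFP}).
The group~$V$ is generated by transpositions of cones and in several respects
behaves like a finite symmetric group~\cite{BQ}.  Belk, Bleak, Quick and
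Skipper~\cite{BBQS} found the counterpart for~$V$ of an invariant partition.  A
\emph{type system} is a partition of the finite binary words in which two words
$\alpha$~and~$\beta$ are equivalent exactly when $\alpha0$~is equivalent
to~$\beta0$ and $\alpha1$~is equivalent to~$\beta1$.  It is \emph{simple} if it
is maximal among the type systems with more than one class.  The main theorem
of~\cite{BBQS} says that a finite simple type system has maximal stabilizer
in~$V$.  We shall prove this without the finiteness assumption.

\begin{introthm}
If $\Part$~is a simple type system, finite or infinite, then $\Stab{\Part}$ is a
maximal subgroup of\/~$V$.
\end{introthm}

The statement is not new.  For finite systems it is \cite[Theorem~5.15]{BBQS},
and Theorems~5.12 and~5.13 of that paper also cover certain infinite systems.
The proof there first sorts the finite simple systems into three classes.  It
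then proves cancellation properties of an associated semigroup, class by class,
in order to construct elements of the stabilizer that carry one pair of cones to
another.  The general statement is due to Matui
\cite[Corollary~8.1(1)]{MatuiSFT}, who deduces it from much wider results on
groupoids of shifts of finite type.  He establishes a trichotomy for prime
subgroupoids and treats each alternative separately: minimal subgroupoids by a
generation theorem based on local three-cycles, clopen partitions directly, and
the remaining case through stabilizers of closed sets, as studied
in~\cite{GV,MatuiStab}.

Our contribution is a simpler proof.  It involves no classification, semigroup
or groupoid, and apart from K\"onig's Lemma it quotes no results.  The model is
the usual proof of Jordan's theorem that a finite primitive group containing a
transposition is symmetric (see \cite[Section~3.3]{DM}).  There, one joins two
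points when the group contains their transposition, and notes that the
components of this graph are permuted by the group and are complete.  We define
a similar graph for a subgroup~$H$ of~$V$, and its components yield a type
system~$\Part[Q]_{H}$.

\begin{introprop}
Every subgroup~$H$ of\/~$V$ stabilizes the type system~$\Part[Q]_{H}$.  If\/
$\Part[Q]_{H}$~has only one class, then $H = V$.
\end{introprop}

Suppose that $\Part$~is simple and $H$~contains~$\Stab{\Part}$.  Unless
$\Part$~is the type system of a single point, a case that is settled in a few
lines, $\Part[Q]_{H}$~is a quotient of~$\Part$.  So it either equals~$\Part$ or
has one class, and the proposition gives $H = \Stab{\Part}$ or $H = V$,
respectively.

The plan of building a quotient type system from the transpositions in an
overgroup comes from \cite[Proposition~5.10]{BBQS}, and Matui's three-cycle
argument is of a similar kind.  Shortest chains of transpositions, and detours
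through a third cone, are used for another purpose in \cite[Section~8]{BBQS}.
The difference here is that we define the relation by \emph{paths} of
transpositions, so that it is an equivalence relation for every~$H$ with no
preparation.  The task of replacing a path by a single transposition is
postponed until the relation is known to be universal.  At that stage it is
accomplished by colouring each word with its first two letters.

\section{Background}

We follow the notation of~\cite{BBQS}.  Write $\Cant$ for the Cantor space of
infinite words over~$\{0,1\}$ and $\Omega$ for the set of finite words, called
\emph{addresses}.  The \emph{cone}~$\cone{\alpha}$ consists of the points with
prefix~$\alpha$.  Addresses $\alpha$~and~$\beta$ are \emph{incomparable},
written $\alpha \perp \beta$, if neither is a prefix of the other, or
equivalently if their cones are disjoint.

An element of~$V$ is a map $\alpha_{i}w \mapsto \beta_{i}w$ \ ($w \in \Cant$),
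where $\cone{\alpha_{1}},\dots,\cone{\alpha_{n}}$ and
$\cone{\beta_{1}},\dots,\cone{\beta_{n}}$ are partitions of~$\Cant$.  Maps act
on the right.  We write $\alpha^{g} = \beta$ if $(\alpha w)^{g} = \beta w$ for
all $w \in \Cant$, and in this case $(\alpha\eta)^{g} = \beta\eta$ for all
$\eta \in \Omega$.  Each $g \in V$ is defined in this sense on all sufficiently
long addresses, and changes their lengths by a bounded amount.

For $\alpha \perp \beta$, the \emph{transposition}~$\swap{\alpha}{\beta}$
exchanges $\alpha w$ with~$\beta w$ for each $w \in \Cant$ and fixes all other
points.  If $\alpha^{g}$~and~$\beta^{g}$ are defined, then
$g^{-1}\swap{\alpha}{\beta}g = \swap{\alpha^{g}}{\beta^{g}}$.  In particular,
\begin{equation}
\label{eq:triangle}
\swap{\alpha}{\beta} =
\swap{\beta}{\gamma}\,\swap{\alpha}{\gamma}\,\swap{\beta}{\gamma}
\qquad\text{for pairwise incomparable $\alpha$, $\beta$, $\gamma$.}
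\end{equation}
Also, for every~$n$,
\begin{equation}
\label{eq:split}
\swap{\alpha}{\beta} = \prod_{\length{\eta} = n} \swap{\alpha\eta}{\beta\eta}.
\end{equation}
The next fact is well known (see, for example,~\cite{Brin,BQ}), and we include
the standard argument.

\begin{lemma}
\label{lem:generate}
If a subgroup~$H$ of\/~$V$ contains~$\swap{\alpha}{\beta}$ for all sufficiently
long incomparable addresses $\alpha$~and~$\beta$, then $H = V$.
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, $H$~contains every transposition, and so every permutation
of the cones of a partition.  Let $g \in V$ be given by
$\alpha_{i} \mapsto \beta_{i}$ for $1 \leq i \leq n$.  If $n = 1$ then $g = 1$.
Otherwise the~$\alpha_{i}$ include a pair $\gamma0$,~$\gamma1$ and
the~$\beta_{i}$ include a pair $\delta0$,~$\delta1$.  Choose a permutation
$p \in H$ of the cones~$\cone{\alpha_{i}}$ such that $pg$~sends $\gamma0$
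to~$\delta0$ and $\gamma1$ to~$\delta1$.  Then $pg$~can be described with
$n-1$~cones, so $g \in H$ by induction.
\end{proof}

\section{Type systems and their stabilizers}

\begin{defn}[\cite{BBQS}]
A \emph{type system} is a partition~$\Part$ of~$\Omega$ whose equivalence
relation~$\sim$ satisfies
\[
\alpha \sim \beta \quad\Longleftrightarrow\quad
\text{$\alpha0 \sim \beta0$ and $\alpha1 \sim \beta1$}.
\]
It is \emph{trivial} if $\sim$~is equality and \emph{universal} if it has one
class.  A \emph{quotient} of~$\Part$ is a type system whose relation
contains~$\sim$.  We call~$\Part$ \emph{simple} if it is not universal and its
only quotients are itself and the universal system.  An element $g \in V$
\emph{stabilizes}~$\Part$ if, for all sufficiently long $\alpha$~and~$\beta$, we
have $\alpha \sim \beta$ if and only if $\alpha^{g} \sim \beta^{g}$.  These
elements form a subgroup~$\Stab{\Part}$ of~$V$.
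\end{defn}

Iterating the defining condition shows that, for every~$n$,
\begin{equation}
\label{eq:iterate}
\alpha \sim \beta \quad\Longleftrightarrow\quad
\text{$\alpha\eta \sim \beta\eta$ for all words~$\eta$ of length~$n$}.
\end{equation}
An element that sends each sufficiently long address to an equivalent one lies
in~$\Stab{\Part}$.  Hence
\begin{equation}
\label{eq:swaps}
\text{if $\alpha \sim \beta$ and $\alpha \perp \beta$, then
$\swap{\alpha\eta}{\beta\eta} \in \Stab{\Part}$ for all $\eta \in \Omega$.}
\end{equation}

\begin{example}[{compare \cite[Example~3.10]{BBQS}}]
\label{ex:point}
Fix $x \in \Cant$, and put $\alpha \sim_{x} \beta$ when
\[
\{\, w \in \Cant \mid \alpha w = x \,\} = \{\, w \in \Cant \mid \beta w = x \,\}.
\]
As every point has the form $0w$ or~$1w$, this defines a type
system~$\Part_{x}$.  The addresses that are not prefixes of~$x$ form one class,
so $\Part_{x}$~is neither trivial nor universal.  In particular, the trivial
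system is not simple.  If $g$~fixes~$x$, then $\alpha^{g} \sim_{x} \alpha$
whenever $\alpha^{g}$~is defined.  Thus the point stabilizer~$V_{x}$ is
contained in~$\Stab{\Part_{x}}$.
\end{example}

\begin{lemma}[{compare \cite[Lemma~3.13]{BBQS}}]
\label{lem:proper}
If $\Part$~is neither trivial nor universal, then it has a pair of equivalent
incomparable addresses, and $\Stab{\Part} \neq V$.
\end{lemma}

\begin{proof}
Take distinct addresses $\alpha \sim \beta$.  If they are comparable, say
$\beta = \alpha\zeta$, append to both the letter with which $\zeta$~does not
begin.  After appending two more letters, we have $\alpha \sim \beta$, \
$\alpha \perp \beta$ and $\length{\alpha},\length{\beta} \geq 2$.

Suppose that $\Stab{\Part} = V$, and let $\gamma \perp \delta$ have length at
least~$2$.  The complements of $\cone{\alpha} \cup \cone{\beta}$ and
$\cone{\gamma} \cup \cone{\delta}$ are non-empty, so they can be divided into
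equally many cones.  Hence some $g \in V$ has $\alpha^{g} = \gamma$ and
$\beta^{g} = \delta$.  As $g$~stabilizes~$\Part$, we have
$\gamma\eta \sim \delta\eta$ for all sufficiently long~$\eta$, and so
$\gamma \sim \delta$.  Now any two addresses of length at least~$2$ are both
incomparable with some address of length~$2$, and are therefore equivalent.
By~\eqref{eq:iterate}, $\Part$~is universal, which is a contradiction.
\end{proof}

Let us call~$\gamma$ a \emph{partner} of~$\alpha$ if $\gamma \sim \alpha$, \
$\gamma \perp \alpha$ and $\length{\gamma} \geq 2$.  The following is all that
we need to know about the structure of simple systems.

\begin{lemma}
\label{lem:partners}
If $\Part$~is simple, then either every sufficiently long address has a partner
or $\Part = \Part_{x}$ for some $x \in \Cant$.
\end{lemma}

\begin{proof}
If $\gamma$~is a partner of~$\alpha$, then $\gamma\eta$~is a partner
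of~$\alpha\eta$.  So the set of addresses with no partner is closed under taking
prefixes.  If it is infinite, then by K\"onig's Lemma it contains every prefix
of some point~$x$.  Suppose that $\alpha \sim \beta$ and $\alpha w = x$.  For
each prefix~$\eta$ of~$w$ with $\length{\eta} \geq 2$, the address~$\beta\eta$
is equivalent to~$\alpha\eta$ but is not a partner of it, so the two are
comparable.  Letting $\eta$~grow gives $\beta w = x$.  By symmetry,
$\alpha \sim_{x} \beta$.  Thus $\Part_{x}$~is a quotient of~$\Part$, and
simplicity gives $\Part = \Part_{x}$.
\end{proof}

\section{The type system of a subgroup}

We begin with the lemma on coloured graphs.  Adjacent vertices are allowed to
have the same colour.

\begin{lemma}
\label{lem:colour}
Let the vertices of a connected graph be coloured, with at least three colours
occurring.  Suppose that two vertices of different colours are adjacent whenever
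they have a common neighbour.  Then any two vertices of different colours are
adjacent.
\end{lemma}

\begin{proof}
Let $u$~be red and $v$~be blue.  On a shortest path from~$u$ to~$v$, vertices
two steps apart are not adjacent and so have the same colour.  This path
therefore uses at most two colours, which must be red and blue.  Hence $u$~and~$v$
lie in the same component~$U$ of the subgraph induced on the red and blue
vertices.

Since the graph is connected and has a third colour, some vertex $z \notin U$
has a neighbour in~$U$, and $z$~is neither red nor blue.  If $z$~is adjacent to
one end of an edge of~$U$, then by hypothesis it is adjacent to the other.  So
$z$~is adjacent to every vertex of~$U$.  In particular, it is a common neighbour
of $u$~and~$v$, and these are therefore adjacent.
\end{proof}

\begin{defn}
Let $H$~be a subgroup of~$V$.  The graph~$\Gamma_{H}$ has as vertices the
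addresses of length at least~$2$, with $\alpha$~adjacent to~$\beta$ when
\[
\alpha \perp \beta \qquad\text{and}\qquad
\swap{\alpha\eta}{\beta\eta} \in H \quad\text{for all $\eta \in \Omega$}.
\]
For $\alpha,\beta \in \Omega$, put $\alpha \approx \beta$ if
$\alpha\eta$~and~$\beta\eta$ lie in the same component of~$\Gamma_{H}$ for all
sufficiently long words~$\eta$.  This is an equivalence relation.  Its
partition~$\Part[Q]_{H}$ is a type system, because every non-empty word has the
form $0\eta$ or~$1\eta$.
\end{defn}

The graph has three properties.  The first is immediate, the second follows by
conjugating by~$h$, and the third follows from~\eqref{eq:triangle}.
\begin{itemize}
\item[(A)] If $\alpha$~and~$\beta$ are adjacent, then so are
$\alpha\theta$~and~$\beta\theta$ for every word~$\theta$.
\item[(B)] If $\alpha$~and~$\beta$ are adjacent, $h \in H$, and
$\alpha^{h}$~and~$\beta^{h}$ are defined and have length at least~$2$, then
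$\alpha^{h}$~and~$\beta^{h}$ are adjacent.
\item[(C)] Incomparable vertices with a common neighbour are adjacent.
\end{itemize}

\begin{prop}
\label{prop:key}
Every subgroup~$H$ of\/~$V$ stabilizes the type system~$\Part[Q]_{H}$.  If\/
$\Part[Q]_{H}$~has only one class, then $H = V$.
\end{prop}

\begin{proof}
Let $h \in H$ and $\alpha \approx \beta$, with $\alpha^{h}$~and~$\beta^{h}$
defined.  Choose~$n$ so that $\alpha\eta$~is joined to~$\beta\eta$ by a path for
each~$\eta$ of length~$n$, and choose~$m$ so that $h$~is defined on all
addresses of length~$m$.  Append a word~$\theta$ of length at least~$m$ to the
vertices of one of these paths.  The new vertices have length at least~$m+2$, so
their images under~$h$ are defined and have length at least~$2$.  By (A)
and~(B), the images form a path from~$\alpha^{h}\eta\theta$
to~$\beta^{h}\eta\theta$.  Every word of length at least~$n+m$ has the
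form~$\eta\theta$, so $\alpha^{h} \approx \beta^{h}$.  The reverse implication
follows on using~$h^{-1}$.  Thus $H \leq \Stab{\Part[Q]_{H}}$.

Now assume that $\Part[Q]_{H}$~is universal.  Colour each vertex of~$\Gamma_{H}$
by its first two letters, so that there are four colours.  Vertices of different
colours are incomparable.  Hence, by~(C), Lemma~\ref{lem:colour} applies to any
component in which three colours occur.

Let $\alpha$~and~$\beta$ be vertices of different colours, and take a
vertex~$\gamma$ of a third colour.  Since
$\alpha \approx \beta \approx \gamma$, the vertices
$\alpha\eta$,~$\beta\eta$ and~$\gamma\eta$ lie in one component for all
sufficiently long~$\eta$.  They have three different colours, so
$\alpha\eta$~is adjacent to~$\beta\eta$ by Lemma~\ref{lem:colour}.  Therefore
$\swap{\alpha}{\beta} \in H$ by~\eqref{eq:split}.  If instead
$\alpha \perp \beta$ have the same colour, then~\eqref{eq:triangle}, with
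$\gamma$~of another colour, again gives $\swap{\alpha}{\beta} \in H$.  Hence
$H = V$ by Lemma~\ref{lem:generate}.
\end{proof}

\section{Proof of maximality}

\begin{thm}
\label{thm:main}
If $\Part$~is a simple type system, finite or infinite, then $\Stab{\Part}$ is a
maximal subgroup of\/~$V$.
\end{thm}

\begin{proof}
By Example~\ref{ex:point} and Lemma~\ref{lem:proper}, $\Stab{\Part}$~is a proper
subgroup.  Let $\Stab{\Part} \leq H \leq V$.  We consider the two alternatives
of Lemma~\ref{lem:partners}.

\medskip\noindent
\textbf{Case~1:} Every sufficiently long address has a partner.

By~\eqref{eq:swaps}, incomparable vertices of~$\Gamma_{H}$ that are related
under~$\sim$ are adjacent.  Let $\alpha \sim \beta$, and let $\eta$~be long
enough that $\alpha\eta$~and~$\beta\eta$ are vertices and have partners.  If
these two vertices are incomparable, then they are adjacent.  If one is a prefix
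of the other, then a partner of the shorter is incomparable with both, and so is
adjacent to both.  Hence $\alpha \approx \beta$, and $\Part[Q]_{H}$~is a
quotient of~$\Part$.  By simplicity, $\Part[Q]_{H}$~equals~$\Part$ or is
universal.  Proposition~\ref{prop:key} gives $H \leq \Stab{\Part}$ in the first
event and $H = V$ in the second.

\medskip\noindent
\textbf{Case~2:} $\Part = \Part_{x}$ for some $x \in \Cant$.

Recall that $V_{x} \leq \Stab{\Part}$.  If $H$~fixes~$x$, then
$H \leq \Stab{\Part}$.  Otherwise $H$~contains both~$V_{x}$ and its
conjugate~$V_{y}$, for some $y \neq x$.  Let $\alpha \perp \beta$ have length at
least~$2$ and be longer than any common prefix of $x$~and~$y$.  The complement
of $\cone{\alpha} \cup \cone{\beta} \cup \{x,y\}$ is open and non-empty, so it
contains a cone~$\cone{\gamma}$.  Each of $\swap{\alpha}{\gamma}$
and~$\swap{\beta}{\gamma}$ fixes $x$~or~$y$, and therefore lies in~$H$.  So
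$\swap{\alpha}{\beta} \in H$ by~\eqref{eq:triangle}, and $H = V$ by
Lemma~\ref{lem:generate}.
\end{proof}

Since Proposition~\ref{prop:key} places no condition on~$H$, it also gives a
version of Jordan's theorem for~$V$.

\begin{cor}
\label{cor:Jordan}
Let $G$~be a proper subgroup of\/~$V$.  Suppose that
\begin{itemize}
\item[$(\ast)$] there are incomparable addresses $\alpha$~and~$\beta$ with
$\swap{\alpha\eta}{\beta\eta} \in G$ for all $\eta \in \Omega$.
\end{itemize}
Then $G$~stabilizes a type system that is neither trivial nor universal.
Moreover, a maximal subgroup of\/~$V$ is the stabilizer of a type system if and
only if it satisfies~$(\ast)$.
\end{cor}

\begin{proof}
Condition~$(\ast)$ gives $\alpha \approx \beta$, so $\Part[Q]_{G}$~is not
trivial.  By Proposition~\ref{prop:key}, it is not universal and is stabilized
by~$G$.  If $G$~is maximal, then $G = \Stab{\Part[Q]_{G}}$ by
Lemma~\ref{lem:proper}.  Conversely, if $\Stab{\Part}$~is a proper subgroup,
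then $\Part$~is neither trivial nor universal, and $(\ast)$~holds by
Lemma~\ref{lem:proper} and~\eqref{eq:swaps}.
\end{proof}

\section{Questions}

Jordan's theorem requires just one transposition, whereas
Corollary~\ref{cor:Jordan} requires a transposition together with all its
restrictions to smaller cones.  We have not settled whether one is enough.  The
question below is asked in \cite[Section~9]{BBQS} for subgroups that are also
transitive on proper cones.

\begin{qu}
Let $G$~be a proper subgroup of~$V$ containing a transposition
$\swap{\alpha}{\beta}$ with $\cone{\alpha} \cup \cone{\beta} \neq \Cant$.  Must
$G$~stabilize a type system that is neither trivial nor universal?
\end{qu}

\begin{thebibliography}{BBQS25}

\bibitem[BBQS25]{BBQS}
James Belk, Collin Bleak, Martyn Quick, and Rachel Skipper.
\newblock Type systems and maximal subgroups of Thompson's group~$V$.
\newblock \emph{Trans. Amer. Math. Soc. Ser.~B}, 12, 2025.
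\newblock Numbering as in arXiv:2206.12631.

\bibitem[BQ17]{BQ}
Collin Bleak and Martyn Quick.
\newblock The infinite simple group~$V$ of Richard J. Thompson: presentations by
permutations.
\newblock \emph{Groups Geom. Dyn.}, 11(4):1401--1436, 2017.

\bibitem[Bri04]{Brin}
Matthew~G. Brin.
\newblock Higher dimensional Thompson groups.
\newblock \emph{Geom. Dedicata}, 108:163--192, 2004.

\bibitem[CFP96]{CFP}
J.~W. Cannon, W.~J. Floyd, and W.~R. Parry.
\newblock Introductory notes on Richard Thompson's groups.
\newblock \emph{Enseign. Math. (2)}, 42(3--4):215--256, 1996.

\bibitem[DM96]{DM}
John~D. Dixon and Brian Mortimer.
\newblock \emph{Permutation groups}, volume 163 of \emph{Graduate Texts in
Mathematics}.
\newblock Springer-Verlag, New York, 1996.

\bibitem[GV24]{GV}
Rostislav Grigorchuk and Yaroslav Vorobets.
\newblock On maximal subgroups of ample groups.
\newblock arXiv:2403.16364, 2024.

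\bibitem[Mat26a]{MatuiSFT}
Hiroki Matui.
\newblock Maximal subgroups of topological full groups of shifts of finite type.
\newblock arXiv:2610.20024, 2026.

\bibitem[Mat26b]{MatuiStab}
Hiroki Matui.
\newblock Stabilizers and maximal subgroups of topological full groups.
\newblock arXiv:2610.15253, 2026.

\end{thebibliography}

\end{document}
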